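\documentclass[preprint,prb,amssymb,amsmath]{revtex4}

\begin{document}

\title{Antilocalization in 2D quantum well structures with arbitrary
Rashba, Dresselhaus and Zeeman splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The interference magnetoconductivity of a [001] quantum well is found
exactly, within the diffusion approximation, for arbitrary Rashba term,
linear and cubic Dresselhaus terms, and in-plane Zeeman splitting. It is
expressed through a scalar continued fraction with an explicit truncation
error. It is shown that no formula of the usual algebraic type can replace
this expression. It is also proved that one conductivity-magnetic field curve
fixes the dephasing rate, the cubic relaxation rate and, except at the
persistent spin helix point, the magnitudes of both linear terms up to their
interchange.
\end{abstract}

\maketitle

\section{Introduction}

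The electron spectrum of a III-V quantum well is spin split for two reasons:
the crystal has no inversion center,\cite{Dress} and the confining potential
is in general asymmetric.\cite{Bychkov} For growth along [001] both effects
are described by the term $\boldsymbol{\sigma}\cdot\boldsymbol{\Omega}$ in
the Hamiltonian, where
\begin{equation}
\Omega_x=(\Omega_R-\Omega_1)\sin\varphi-\Omega_3\sin3\varphi,\qquad
\Omega_y=-(\Omega_R+\Omega_1)\cos\varphi+\Omega_3\cos3\varphi .
\label{eq:Om}
\end{equation}
Here $\hbar=1$, $x\parallel[110]$, $y\parallel[\bar110]$, and $\varphi$ is
the polar angle of the quasimomentum $\mathbf k$. The Rashba term is
$\Omega_R=\alpha k$, and the Dresselhaus terms are
$\Omega_1=\gamma k(\langle k_z^2\rangle-k^2/4)$ and $\Omega_3=\gamma k^3/4$.

These splittings are often obtained from weak antilocalization. The formula
of Hikami, Larkin, and Nagaoka (HLN)\cite{HLN} applies when only $\Omega_3$
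is present. That of Iordanskii, Lyanda-Geller, and Pikus
(ILP)\cite{ILP,Punnoose} includes one linear term as well. Using it,
Germanenko {\it et al.}\cite{Germ} attributed the antilocalization in
In$_x$Ga$_{1-x}$As wells with and without a composition gradient to the
Dresselhaus mechanism, and found $\gamma=(18\pm2)$~eV\,\AA$^3$. The smallness
of $\Omega_R$ in the graded well had to be taken from a band calculation,
since the ILP formula has no place for a second linear term.

The two linear terms do not contribute additively.\cite{Pikus,Knap} When both
are present the magnetoconductivity is computed numerically, either from
large matrices\cite{Pikus,Knap,Glazov} or by simulation of closed
paths.\cite{Sawada} Approximate expressions exist at high fields\cite{Miller}
and near the persistent spin helix point $|\Omega_R|=|\Omega_1|$,
$\Omega_3=0$.\cite{Weigele,Kamm} A closed form for any ratio
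$\Omega_R/\Omega_1$ was proposed in Ref.~\onlinecite{Marinescu}, but it
replaces the sum over Landau levels by an integral, which fails already in
the lowest order in the field.\cite{Kamm} The exactly solved cases listed in
Ref.~\onlinecite{Kamm} are those of HLN and ILP, and the helix point.

An in-plane field $B_\parallel$ complicates the problem further because it
mixes the singlet and triplet channels. The purely parallel geometry was
treated in Ref.~\onlinecite{Malsh}; see also Ref.~\onlinecite{Hijano}. In a
tilted field one uses either a simulation\cite{Farzaneh} or the ILP formula
with additional singlet dephasing.\cite{Minkov} The latter requires the
Zeeman splitting to be less than the spin relaxation rate.

In this paper we solve the diffusive problem with all four splittings
arbitrary. We then establish which of the spin-orbit parameters a
magnetoconductivity curve determines.

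\section{Theoretical details}

We use the standard diffusive model.\cite{Pikus,Knap,Malsh} Let $D$ be the
diffusion coefficient, $\tau_\phi$ the phase relaxation time, and $\tau_1$,
$\tau_3$ the relaxation times of the first and third angular harmonics. The
characteristic fields are
\begin{equation}
B_{tr}=\frac{1}{4eD\tau_1},\quad B_\phi=\frac{1}{4eD\tau_\phi},\quad
B_\pm=\frac{2(\Omega_R\pm\Omega_1)^2\tau_1}{4eD},\quad
B_3=\frac{2\Omega_3^2\tau_3}{4eD}.
\end{equation}
The model requires the perpendicular field $B$ to be small compared with
$B_{tr}$, and all splittings and $1/\tau_\phi$ to be small compared with
$1/\tau_1$. The Zeeman effect of the perpendicular field is neglected.
Dephasing by $B_\parallel$ due to short-range roughness\cite{Minkov} can be
included in $B_\phi$, which is assumed positive. We introduce
\begin{equation}
f=\frac{B_\phi}{B},\quad a^2=\frac{B_+}{B},\quad b^2=\frac{B_-}{B},\quad
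c=\frac{B_3}{B},\quad
\mathbf h=\frac{g\mu_B\mathbf B_\parallel}{4eDB},\quad w=a^2+b^2 ,
\end{equation}
where $a$ and $b$ have the signs of $\Omega_R\pm\Omega_1$.

In units of $4eDB$ the inverse Cooperon is
\begin{equation}
L=(p_x-aS_y)^2+(p_y+bS_x)^2+c(S_x^2+S_y^2)+f
+\frac i2\,\mathbf h\cdot(\boldsymbol\sigma^{(1)}-\boldsymbol\sigma^{(2)}).
\label{eq:L}
\end{equation}
Here $\mathbf S=(\boldsymbol\sigma^{(1)}+\boldsymbol\sigma^{(2)})/2$ is the
total spin of the interfering waves, and $p_x+ip_y$ is the lowering operator
for the Landau levels $n=0,1,\dots$ Thus $[p_x,p_y]=i/2$, and
$\varepsilon=p_x^2+p_y^2+f$ has the eigenvalues $\varepsilon_n=n+1/2+f$.
As the spin basis we take the singlet $|s\rangle$ and the states
$|x\rangle=\sigma^{(1)}_x|s\rangle$, $|y\rangle=\sigma^{(1)}_y|s\rangle$,
$|z\rangle=i\sigma^{(1)}_z|s\rangle$. Then
\begin{equation}
L=\varepsilon+W,\qquad
W=\begin{pmatrix}
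0&ih_x&ih_y&0\\
ih_x&a^2+c&0&2ap_x\\
ih_y&0&b^2+c&2bp_y\\
0&2ap_x&2bp_y&w+2c
\end{pmatrix}.
\label{eq:W}
\end{equation}

The conductivity correction is $-(G_0/2)\,\mathrm{Tr}\,\eta L^{-1}$, where
$G_0=e^2/2\pi^2$, $\eta=1$ on the triplet and $\eta=-1$ on the singlet. Only
its spinless part needs the cutoff $n<B_{tr}/B$. Separating this part we have
\begin{equation}
\frac{\delta\sigma(B)}{G_0}=\psi\!\left(\frac12+f\right)-\ln\frac{B_{tr}}{B}
-\frac F2,\qquad F=\mathrm{Tr}\,\eta\,(L^{-1}-\varepsilon^{-1}),
\label{eq:ds}
\end{equation}
where $\psi$ is the digamma function. No approximation beyond
Eqs.~(\ref{eq:L}) and (\ref{eq:ds}) is made below.

Let us verify that $F$ is well defined. The operator $W$ connects only equal
or neighboring levels, and its elements are $O(\sqrt n)$. Hence
$\varepsilon^{-1/2}$ and $K=\varepsilon^{-1/2}W\varepsilon^{-1/2}$ have
singular values $O(n^{-1/2})$ and belong to the Schatten class of order
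three. By Eq.~(\ref{eq:L}), $\mathrm{Re}\,L\ge f>0$, so $1+K$ has no kernel.
Since $K$ is compact, $1+K$ is invertible. By H\"older's inequality,
\begin{equation}
L^{-1}-\varepsilon^{-1}=-\varepsilon^{-1/2}K(1+K)^{-1}\varepsilon^{-1/2}
\label{eq:res}
\end{equation}
is of trace class. Equation~(\ref{eq:res}) has two further consequences.
First, $F$ is analytic in the parameters, both for $f>0$ and near the point
where they all vanish. Second, $F$ is the limit of the same trace for finite
sections of $L$ that exhaust the basis, because the sections of $K$ converge
in the Schatten norm.

\section{Results and discussion}

The solution rests on one property of Eq.~(\ref{eq:W}): the Landau index
changes only in transitions to or from the state $|z\rangle$. The other three
states can therefore be eliminated level by level, which leaves a scalar
problem. We replace $L$ by $L+\lambda\eta$ and denote by a prime the
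derivative with respect to $\lambda$ at $\lambda=0$. Put
\begin{equation}
\begin{aligned}
s_n&=\varepsilon_n-\lambda,& X_n&=\varepsilon_n+\lambda+a^2+c,\\
Y_n&=\varepsilon_n+\lambda+b^2+c,\qquad& Z_n&=\varepsilon_n+\lambda+w+2c,
\end{aligned}
\label{eq:XYZ}
\end{equation}
and
\begin{equation}
\begin{gathered}
P_n=s_nX_nY_n+h_x^2Y_n+h_y^2X_n,\\
U_n=\frac{a^2(s_nY_n+h_y^2)+b^2(s_nX_n+h_x^2)}{P_n},\qquad
V_n=U_n^2-\frac{4a^2b^2s_n}{P_n}.
\end{gathered}
\label{eq:PUV}
\end{equation}
The main result is
\begin{equation}
F=\sum_{n=0}^\infty\left(\frac{P_n'}{P_n}+\frac{r_n'}{r_n}
-\frac{2}{\varepsilon_n}\right),
\label{eq:main}
\end{equation}
where $r_n$ is the finite continued fraction defined by
\begin{equation}
r_n=d_n-\frac{v_n}{r_{n-2}},\qquad
d_n=Z_n-nU_{n-1}-(n+1)U_{n+1},\qquad v_n=n(n-1)V_{n-1},
\label{eq:rec}
\end{equation}
with $r_0=d_0=Z_0-U_1$ and $r_1=d_1$. All $r_n$ are positive. Continued
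fractions have long been used for the Rabi model,\cite{Schweber} whose
anisotropic version describes one electron with both linear
terms.\cite{Tomka} The new point is that the four-component, non-Hermitian
operator (\ref{eq:L}) also reduces to a scalar fraction.

To prove Eq.~(\ref{eq:main}), consider the section $L_N$ of $L+\lambda\eta$
that contains the states $|z\rangle$ with $n<N$ and the other states with
$n\le N$. Its $(s,x,y)$ block at level $n$ has the determinant $P_n$. The
$(x,y)$ part of the inverse of this block is the real symmetric matrix
\begin{equation}
J_n=(\varepsilon_n+\lambda+R_n)^{-1}
=\frac1{P_n}\begin{pmatrix}s_nY_n+h_y^2&-h_xh_y\\
-h_xh_y&s_nX_n+h_x^2\end{pmatrix},
\label{eq:J}
\end{equation}
where $R_n=\mathrm{diag}(a^2+c,\,b^2+c)+\mathbf h\mathbf h^T/s_n$. Its
determinant is $s_n/P_n$. The pair $(x,y)$ at level $n$ is coupled to
$|z,n+1\rangle$ by the vector $\sqrt{n+1}\,(a,-ib)$, and to $|z,n-1\rangle$
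by $\sqrt n\,(a,ib)$. Elimination of the blocks gives a Hermitian matrix $T$
on the $z$ states. Its only nonzero elements are
\begin{equation}
T_{nn}=d_n,\qquad
T_{n+1,n-1}=T_{n-1,n+1}^*
=-\sqrt{n(n+1)}\left(a^2J_n^{xx}-b^2J_n^{yy}+2iabJ_n^{xy}\right),
\label{eq:T}
\end{equation}
where we used $U_n=a^2J_n^{xx}+b^2J_n^{yy}$. The squared modulus of the last
bracket is $U_n^2-4a^2b^2\det J_n=V_n$.

Thus $T$ consists of two tridiagonal matrices, for even and for odd $n$, and
the $r_n$ are their Gaussian pivots. For $|\lambda|<f$ the matrix $L_N^{-1}$
has a positive definite real part, and $T^{-1}$ is its $zz$ block. Therefore
$T>0$ and $r_n>0$. Finally,
\begin{equation}
\det L_N=\prod_{n\le N}P_n\prod_{n<N}r_n,\qquad
\mathrm{Tr}\,\eta L_N^{-1}\big|_{\lambda=0}=(\ln\det L_N)'.
\end{equation}
We subtract the trace of $\eta\varepsilon^{-1}$ over the same states and let
$N\to\infty$. The unpaired term $P_N'/P_N-1/\varepsilon_N$ tends to zero, and
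Eq.~(\ref{eq:main}) follows.

The measured quantity is $\Delta\sigma=\delta\sigma(B)-\delta\sigma(0)$ at
fixed $\mathbf B_\parallel$, so we need the zero-field value as well. In this
case $p_x$ and $p_y$ commute, and $B$ serves only as a unit. Let $Z$, $P$,
$U$, $V$ be given by Eqs.~(\ref{eq:XYZ}) and (\ref{eq:PUV}) with
$\varepsilon_n$ replaced by $u+f$, where $u=p^2$. The same elimination gives
the determinant $P\,(d-2u\sqrt V\cos2\vartheta)$. Here $d=Z-2uU$, and
$\vartheta$ is the angle of $\mathbf p$ counted from a suitable axis. The
angular average of the logarithm of this determinant is $\ln(Pr)$, where
$r=(d+\sqrt{d^2-4u^2V})/2$. Consequently,
\begin{equation}
\frac{\Delta\sigma}{G_0}=\psi\!\left(\frac12+f\right)-\ln f
-\frac{F-F_0}{2},\qquad
F_0=\int_0^\infty\!du\left(\frac{P'}{P}+\frac{r'}{r}-\frac{2}{u+f}\right).
\label{eq:final}
\end{equation}
The integral $F_0$ does not depend on $B$.

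Let us compare this with the known cases. At $\mathbf h=0$ one has
$V_n=(a^2/X_n-b^2/Y_n)^2$. If one linear term is absent, then $a^2=b^2$ and
$V_n=0$, so the fraction terminates at its first step:
\begin{equation}
X_{n-1}X_{n+1}r_n=Z_nX_{n-1}X_{n+1}-2a^2\left[(2n+1)X_n-1\right].
\label{eq:ILP}
\end{equation}
This is the denominator of the ILP formula. The Zeeman effect is visible in
the ratio $P_n/(X_nY_n)=s_n+h_x^2/X_n+h_y^2/Y_n$. When spin relaxation
dominates $X_n$ and $Y_n$, the last two terms reduce to the singlet dephasing
of Refs.~\onlinecite{Malsh} and \onlinecite{Minkov}.

For data treatment the series has to be truncated. Let
$M=1+f+w+2c+|\mathbf h|$ and $N\ge20M$. Suppose that the last two computed
pivots satisfy
\begin{equation}
r_n\ge\varepsilon_n/2,\qquad|r_n'|\le2\qquad(n=N-2,\,N-1),
\label{eq:check}
\end{equation}
which, as shown below, is true for all large $N$. Then
\begin{equation}
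\left|F-\sum_{n<N}\left(\frac{P_n'}{P_n}+\frac{r_n'}{r_n}
-\frac2{\varepsilon_n}\right)-(2w-4c)\,\psi_1(\varepsilon_N)\right|
\le\frac{16M^2}{N^2},
\label{eq:err}
\end{equation}
where $\psi_1$ is the trigamma function. Thus $O(N)$ scalar operations give
$\delta\sigma$ with an error of at most $8(M/N)^2G_0$.

To derive Eq.~(\ref{eq:err}), take $n\ge N$ and put
$\rho=M/\varepsilon_n\le1/20$. From now on $\theta$ stands for any number
with $|\theta|\le1$. For $(m,j)=(n-1,n)$ or $(n+1,n+1)$, Eq.~(\ref{eq:J})
gives
\[
\|jJ_m-1\|\le1.06\rho,\qquad\|\varepsilon_nJ_m-1\|\le1.06\rho,\qquad
\|R_m'\|\le\rho^2 .
\]
Since $J_m'=-J_m(1+R_m')J_m$, it follows that
$jU_m=w(1+1.06\,\theta\rho)$ and
$-\varepsilon_njU_m'=w(1+2.3\,\theta\rho)$. Next, $V_m$ is the squared
modulus of the bracket in Eq.~(\ref{eq:T}), $\|J_m\|\le1/\varepsilon_m$, and
$n(n-1)\le\varepsilon_{n-1}^2$. Hence $v_n\le w^2$ and
$|v_n'|\le2.12\,w^2/\varepsilon_n$. If the inequalities (\ref{eq:check}) hold
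at level $n-2$, then $r_{n-2}\ge0.45\,\varepsilon_n$, so that
$v_n/r_{n-2}\le2.23\,\varepsilon_n\rho^2$ and
$|(v_n/r_{n-2})'|\le14.6\,\rho^2$. Substitution in Eq.~(\ref{eq:rec}) yields
\begin{equation}
\frac{r_n}{\varepsilon_n}=1+\frac{2c-w}{\varepsilon_n}+5\theta\rho^2,\qquad
r_n'=1+\frac{2w}{\varepsilon_n}+20\,\theta\rho^2 .
\end{equation}
So the inequalities (\ref{eq:check}) hold at level $n$ too, and by induction
at all higher levels. Dividing these two relations, and using
$P_n'/P_n=-1/\varepsilon_n+\mathrm{tr}\,J_n(1+R_n')$, we find
\begin{equation}
\varepsilon_n\frac{r_n'}{r_n}=1+\frac{3w-2c}{\varepsilon_n}+31\,\theta\rho^2,
\qquad
\varepsilon_n\frac{P_n'}{P_n}=1-\frac{w+2c}{\varepsilon_n}+\theta\rho^2 .
\end{equation}
The $n$th term of Eq.~(\ref{eq:main}) therefore equals
$(2w-4c)/\varepsilon_n^2+32\,\theta M^2/\varepsilon_n^3$. Summation over
$n\ge N$ gives Eq.~(\ref{eq:err}).

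It remains to show that Eq.~(\ref{eq:check}) is eventually met. Let $K_N$ be
the section of $K$ corresponding to $L_N$. Then
$\varepsilon_n/r_n=\langle z,n|(1+K_{n+1})^{-1}|z,n\rangle$. This tends to
unity, since the inverses are uniformly bounded and
$\|K|z,n\rangle\|\to0$. The derivative of Eq.~(\ref{eq:rec}) then reads
$r_n'=1+O(n^{-1})+O(n^{-2})\,r_{n-2}'$, whence $r_n'\to1$.

One may ask whether the fraction can be avoided. The HLN and ILP formulas are
built of rational terms and of digamma functions with algebraic arguments.
The poles in $f$ of such expressions are roots of a countable family of
nonzero polynomials in $f$ and the spin-orbit parameters. We show that no
expression with this property equals $F$ for general $a$ and $b$, even at
$c=0$, $\mathbf h=0$.

The unitary operator $\exp(-2iaS_yp_y)$ transforms the triplet part of $L-f$
into
\begin{equation}
p_x^2+\left[p_y+b\,(S_x\cos2ap_y+S_z\sin2ap_y)\right]^2 .
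\label{eq:gauge}
\end{equation}
In the lowest Landau level $p_y$ has a Gaussian distribution with variance
$1/4$. The term linear in $b$, projected on this level, is therefore
$ab\,e^{-a^2/2}S_z$. For $a\ne0$ it lifts the degeneracy completely. Hence
$F$ has a pole at
\begin{equation}
f=-\tfrac12-b\,\mu(a,b),\qquad\mu(a,0)=a\,e^{-a^2/2},
\end{equation}
where $\mu$ is analytic for small $b$. Suppose that this pole is always a
root of one of countably many polynomials. By Baire's theorem and
analyticity, one of them vanishes on it identically. Write that polynomial in
terms of $\mu$, $a$, $b$, divide out the highest common power of $b$, and set
$b=0$. The result is a nontrivial polynomial relation between $a$ and
$a\,e^{-a^2/2}$ on an interval, which is impossible.

Let us turn to the information contained in the magnetoconductivity.
Equations~(\ref{eq:XYZ})--(\ref{eq:rec}) involve $a$ and $b$ only through
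their squares. The interchange of $\Omega_1$ and $\Omega_R$, a known symmetry
in a perpendicular field,\cite{Pikus,Knap} is thus a symmetry in a tilted
field too. At $\mathbf h=0$ the signs of $\Omega_1$ and $\Omega_R$ are also
lost, because $F$ is symmetric in $a^2$ and $b^2$. Moreover, $F$ vanishes at
the helix point whatever the size of the linear terms.\cite{Pikus} We now
prove that there are no other ambiguities.

{\it Let $B_\parallel=0$, and let two sets of parameters give curves
(\ref{eq:ds}) that coincide on some interval of $B>0$ up to an additive
constant and a nonzero constant factor. Then they have the same $B_\phi$,
$B_3$ and $B_+B_-$. Unless $B_3=B_+B_-=0$, they also have the same unordered
pair $\{B_+,B_-\}$.} For known $D$ and $\tau_1$, this pair is equivalent to
the unordered pair $\{|\Omega_1|,|\Omega_R|\}$.

By analyticity, the curves coincide in this sense for all $B>0$. The proof
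combines their behavior at large and at small $B$.

At large $B$ the function $F$ is a convergent power series in $\nu=f+c$, $c$,
$w$ and $a^2b^2$. For $a=b=0$ it equals
\[
F_c=3\psi(\tfrac12+f)-2\psi(\tfrac12+f+c)-\psi(\tfrac12+f+2c).
\]
For $b=0$, the transformation used in Eq.~(\ref{eq:gauge}) leaves $a$ only in
the term proportional to $c$, and it does not change the spin trace of that
term. So at $b=0$ the orders $c^0$ and $c^1$ of $F$ do not depend on $a$.
Through the order $B^{-3}$, the difference $F-F_c$ can then contain only
$a^2b^2$, $\nu a^2b^2$, $ca^2b^2$, $wa^2b^2$ and $c^2w$. These monomials
remain distinct at $a^2=b^2\equiv\beta$, so their coefficients can be read
from Eq.~(\ref{eq:ILP}). With $\ell_n=n+1/2+\nu$ and
$\kappa_n=1/(\ell_n^2-1)$ we get
\begin{equation}
\begin{gathered}
F-F_c=\frac{\partial}{\partial\nu}\left\{
\ln\frac{1+\beta/\ell_0}{1+\beta/\ell_{-1}}
+\sum_{n\ge0}\ln(1+Q_n)\right\},\\
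Q_n=\kappa_n\left[\beta^2+
\frac{2\beta(2\nu+c)\ell_n+4\nu\beta^2+2\beta^3}{\ell_n+c}\right].
\end{gathered}
\label{eq:Q}
\end{equation}
The sums needed are
\[
\begin{aligned}
\sum\kappa_n&=\frac{\nu}{\nu^2-1/4},&
\sum\frac{\kappa_n}{\ell_n}&=\frac{1}{2(\nu^2-1/4)},\\
\sum\frac{\kappa_n}{\ell_n^2}&=-\frac{\pi^2}{2}+O(\nu),\qquad&
\sum\kappa_n^2&=\frac{\pi^2}{4}+O(\nu).
\end{aligned}
\]
In the first logarithm of Eq.~(\ref{eq:Q}) the coefficient of $\beta^2$ is
$16\nu+O(\nu^3)$, and that of $\beta^3$ is even in $\nu$. Up to total degree
four, the $\nu$-dependent part of the braces is thus
\[
(16-4-8)\,\nu\beta^2-2\pi^2\nu^2\beta^2+(2\pi^2-2\pi^2)\,\nu c\beta^2
-2\pi^2\nu c^2\beta-\pi^2\nu\beta^3 .
\]
Returning to arbitrary $a$ and $b$, we obtain
\[
F-F_c=4a^2b^2(1-\pi^2\nu)-\pi^2w\left(c^2+\tfrac12a^2b^2\right)+O(B^{-4}).
\]
With the notation $B_e=B_\phi+2B_3$, Eq.~(\ref{eq:ds}) becomes
\begin{equation}
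\frac{\delta\sigma}{G_0}=\ln\frac{B}{B_{tr}}+\psi\!\left(\frac12\right)
+\frac{C_1}{B}+\frac{C_2}{B^2}+\frac{C_3}{B^3}+\dots,
\label{eq:high}
\end{equation}
\begin{equation}
\begin{aligned}
C_1&=\frac{\pi^2}{2}B_e,\qquad
C_2=-7\zeta(3)\,(B_e^2-B_3^2)-2B_+B_-,\\
C_3&=\frac{\pi^4}{6}\left(B_e^3-3B_eB_3^2+3B_3^3\right)
+2\pi^2(B_e-B_3)B_+B_-\\
&\quad+\frac{\pi^2}{4}(B_++B_-)\left(2B_3^2+B_+B_-\right).
\end{aligned}
\label{eq:C}
\end{equation}
The logarithm fixes the unknown constant factor, so $C_1$, $C_2$ and $C_3$
are determined by the curve.

One more relation is needed, and it comes from small $B$. The
Feynman-Kac-It\^o formula for the operator (\ref{eq:L}) represents the
magnetoconductivity as an average over closed Brownian paths of duration
$t$:\cite{Chakra,Gun}
\begin{equation}
\Delta\sigma=\frac{G_0}{2}\int_0^\infty\frac{dt}{t}\,e^{-t/\tau_\phi}
\left\langle(\chi-1)\left[1-\cos(2eB\mathcal A)\right]\right\rangle .
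\label{eq:path}
\end{equation}
Here $\mathcal A$ is the algebraic area of the path, and $\chi$ is the trace
of the triplet spin propagator along it. This propagator is independent of
$B$. It is an ordered product of real rotations and of the factors
$\exp[-4eDB_3(S_x^2+S_y^2)\,dt]$. Since $S_x^2+S_y^2\ge1$ on the triplet,
$|\chi|\le3\exp(-4eDB_3t)$ for every path. L\'evy's formula\cite{Levy}
$\langle\cos(2eB\mathcal A)\rangle=2eDBt/\sinh(2eDBt)$ shows that
$\langle(2e\mathcal A)^{2j}\rangle=m_j(4eDt)^{2j}$, with universal finite
numbers $m_j>0$. We may therefore differentiate Eq.~(\ref{eq:path}) under the
integral, and for $j\ge1$
\begin{equation}
I_j\equiv\frac{2(-1)^j}{G_0\,m_j\,(2j-1)!}\,
\frac{d^{2j}\Delta\sigma}{dB^{2j}}\bigg|_{B=0}
=\frac1{B_\phi^{2j}}+\frac{3\theta}{(B_\phi+B_3)^{2j}} .
\end{equation}
Define $B_*$ by $1/B_*=\limsup_{j\to\infty}|I_j|^{1/2j}$. If $B_3>0$, then
$B_*=B_\phi<B_e$. If $B_3=0$, then $B_*\ge B_\phi=B_e$. In both cases
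\begin{equation}
B_\phi=\min(B_*,B_e).
\end{equation}
Now $C_1$ and $B_*$ give $B_\phi$ and $B_3$, after which $C_2$ gives
$B_+B_-$. Finally $C_3$ gives $B_++B_-$, provided that
$2B_3^2+B_+B_-\ne0$. This completes the proof.

These results bear directly on the analysis of Ref.~\onlinecite{Germ}. Apart
from the helix point, a curve with two nonzero linear terms never coincides
with an ILP curve. The smallness of one linear term is therefore a property
that the curve itself can test. To the order $B^{-2}$, however,
Eq.~(\ref{eq:high}) does coincide with the ILP curve for the splitting
$|\Omega_1^2-\Omega_R^2|^{1/2}$. The same combination is known from quantum
dots.\cite{Aleiner} In this regime a neglected Rashba term smaller than
$\Omega_1$ lowers the value of $\gamma$ deduced from the linear term by the
factor $(1-\Omega_R^2/\Omega_1^2)^{1/2}$. To decide which of the two
magnitudes is the Dresselhaus one always takes outside information, such as
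$\tau_3/\tau_1$ together with the ratio $\Omega_3/\Omega_1$.

Two limitations should be noted. The uniqueness statement refers to the exact
curve of the diffusive model. It does not say how precisely the parameters
follow from noisy data restricted to $B\ll B_{tr}$. Also, no measurements are
refitted here, so no new value of $\gamma$ is claimed.

\section{Conclusion}

The diffusive antilocalization problem for a [001] quantum well has been
solved with the Rashba term, both Dresselhaus terms and the in-plane Zeeman
splitting all arbitrary. The answer, Eqs.~(\ref{eq:main}), (\ref{eq:rec}) and
(\ref{eq:final}), needs no diagonalization and has the error bound
(\ref{eq:err}). It contains the ILP formula as the case where the continued
fraction terminates, and no general formula of the ILP type exists. In a
perpendicular field one curve determines the dephasing rate and the cubic
relaxation rate. Except at the helix point, it also determines the magnitudes
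of both linear terms up to their interchange.

\end{document}
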